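# Power-law singularities at the smeared phase transition of Ising systems with planar defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that smearing does not remove the power-law singularities from the phase transition of a three-dimensional Ising magnet with planar defects. They survive inside the ordered tail, where the susceptibility has been believed to be finite. Their source is nearly critical slabs that lie far from every ordered slab. For binary disorder with sufficiently strong or dense defects, the susceptibility diverges at infinitely many temperatures accumulating at the clean critical point. For every bounded disorder distribution, however weak, the nonlinear response is unbounded in the tail. For a class of unbounded distributions, the susceptibility is infinite at all high temperatures. These results are proved for the nearest-neighbor model.

## 1. Introduction

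The effect of rare regions on a phase transition depends on their dimensionality. Point defects produce finite rare regions and weak essential singularities [1]. Linear defects have stronger effects. In the McCoy-Wu model, the susceptibility is infinite over a range of temperatures [2,3], and average correlations along the defects decay as power laws [4].

Vojta [5] argued that planar defects change the situation once more. A rare region is now an infinite slab that can order by itself, so the transition is smeared. Extremal statistics gives a magnetization with an exponential tail extending to the clean critical temperature $T_c^0$. Monte-Carlo simulations of the short-range model support this prediction [6]. Nearly critical slabs were later found to cause power-law relaxation in time [7,8]; see [9] for a review. Static power-law singularities have been predicted for layered XY and Heisenberg magnets [10], whose slabs cannot develop a magnetization.

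In the Ising case, the accepted picture of the statics is that the tail contains no divergences. The argument, given in [5] and repeated in [6,8], is that the slabs which have already ordered create a background field that rounds the transitions of all the others. The susceptibility should then be finite throughout the tail.

In this paper we prove that this conclusion fails in three dimensions. The ordered tail is itself a region of power-law singularities. We use no scaling or universality assumption. The mechanism for binary disorder is related to Halperin's argument for the singular density of states of a one-dimensional alloy [11].

Section 2 defines the model, explains the mechanism, and states the results. In Sec. 3 we bound the response of a single rare region embedded in the disordered bulk. Section 4 carries out the extremal statistics for three types of disorder. Section 5 discusses the scope of the results and what remains open.

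## 2. Rare regions, screening, and singularities

### 2.1. Model

We consider spins $\sigma_x=\pm1$ on the sites $x=(x_\parallel,z)\in\mathbb Z^2\times\mathbb Z$, with

$$H=-\sum_z J_z\!\!\sum_{\langle xy\rangle\subset \text{layer }z}\!\!\sigma_x\sigma_y-\sum_z K_z\!\!\sum_{x\in\text{layer }z}\!\!\sigma_x\sigma_{x+e_3}-h\sum_x\sigma_x . \tag{1}$$

The pairs $(J_z,K_z)$ are nonnegative, independent and identically distributed. We call a realization an *environment*. The clean system has $J_z=K_z=1$ and critical point $\beta_c=1/T_c^0$. The disorder is *bounded* if $J_z,K_z\le1$ and the support of their distribution contains $(1,1)$ and at least one other point.

Let $\langle\cdot\rangle_h$ be the infinite-volume plus state in a field $h\ge0$, and let $[\cdot]$ be the disorder average. Write $\langle f;g\rangle=\langle fg\rangle-\langle f\rangle\langle g\rangle$, and measure distances in the maximum norm. We study

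$$m(T,h)=[\langle\sigma_0\rangle_h],\qquad \chi(T,h)=\partial_h^+m(T,h),\qquad \Gamma(T,R)=\sum_{y:\,|y_\parallel|\ge R}[\langle\sigma_0;\sigma_y\rangle_0]. \tag{2}$$

By the ergodic theorem, $m$ is the thermodynamic magnetization of almost every infinite sample. It is concave in $h$, so the right derivative $\chi$ exists, although $\chi(T,0)$ may be infinite. For bounded disorder, $m(T,0)>0$ at every $T<T_c^0$ (see Sec. 3.1). All singularities below therefore occur in the presence of a spontaneous magnetization.

### 2.2. Mechanism

We begin with a heuristic estimate, which is not used in the proofs. A slab at distance $r$ from the nearest ordered slab feels a background field of order $e^{-r/\xi_0}$, where $\xi_0$ is the bulk correlation length. If ordered slabs have density $\rho$, such a distance occurs with probability of order $e^{-2\rho r}$. The background field is thus smaller than $h$ with probability $h^{2\rho\xi_0}$. Since $\rho\xi_0$ is tiny in the tail, the background is almost useless as a cutoff.

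Now apply a field $h$. With two-dimensional Ising exponents, slabs within $h^{8/15}$ of their own critical point acquire a magnetization $h^{1/15}$. For a smooth distribution of local critical temperatures, this suggests

$$m(T,h)-m(T,0)\sim h^{3/5+2\rho\xi_0}, \tag{3}$$

and hence an infinite susceptibility.

### 2.3. Results

For *binary* disorder, a layer has couplings $(J_d,K_d)\ne(1,1)$ with probability $c\in(0,1)$ and $(1,1)$ otherwise, where $J_d,K_d\le1$. Let $G_d$ be the zero-field two-point function of the crystal consisting only of defect layers.

**Theorem 1.** *Suppose that at some temperature $T_1<T_c^0$,*

$$\sum_{y\in\text{layer }z}G_d(0,y)\le A_d\,e^{-\kappa_d|z|}\quad\text{for all }z,\qquad c\,e^{\kappa_d}>1 . \tag{4}$$

*Let $0<g<1-|\ln c|/\kappa_d$. There are temperatures $T_\ell<T_c^0$ with $T_\ell\to T_c^0$, and constants $a_\ell>0$, such that*

$$\chi(T,0)\ge a_\ell\,(T-T_\ell)^{-g}\qquad\text{as }T\to T_\ell+ . \tag{5}$$

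Condition (4) holds at every concentration if $K_d$ is small enough, and for every defect strength if $c$ is large enough. Explicit thresholds are given in Sec. 4.1. The next result has no such restriction.

**Theorem 2.** *(a) For any bounded disorder, any $s>0$ and any $T_1<T_c^0$, there is $a>0$ such that, for large $R$ and small $h$,*

$$\int_{T_1}^{T_c^0}\Gamma(T,R)\,dT\ge aR^{-2s},\qquad \int_{T_1}^{T_c^0}\big(\chi(T,0)-\chi(T,h)\big)\,dT\ge ah^{s}. \tag{6}$$

*(b) Let $K_z=1$, and let $J_z$ have a density that is bounded away from zero on its support $[J_-,1]$. Let $T_-$ be the temperature at which the susceptibility of the uniform crystal $(J_-,1)$ diverges. For every $T\in(T_-,T_c^0)$ there are $a>0$ and $s(T)<\infty$ such that, for large $R$ and small $h$,*

$$\Gamma(T,R)\ge aR^{-2s(T)},\qquad \chi(T,0)-\chi(T,h)\ge ah^{s(T)} . \tag{7}$$

*Moreover, $s(T)\to0$ as $T\to T_c^0$.*

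In case (b), the correlation length along the planes is therefore infinite on the whole interval $(T_-,T_c^0)$. At every temperature close to $T_c^0$, either the linear or the nonlinear susceptibility is infinite.

**Theorem 3.** *Let $K_z=1$, and let $J_z=0$ with probability $p>0$. Suppose the distribution of $J_z$ has a density bounded away from zero just below $J_*=\frac T2\ln(1+\sqrt2)$. Put $\theta_0=\ln p/\ln\tanh(1/T)$. Then*

$$m(T,h)-m(T,0)\ge h^{\,3/5+2\theta_0+o(1)}\qquad\text{as }h\to0+ . \tag{8}$$

*In particular, $\chi(T,0)=\infty$ if $\tanh(1/T)<p^5$.*

For example, let $J_z$ be the positive part of a Gaussian variable. As for the Gaussian disorder in [5], the magnetization is then positive at all temperatures, and the tail extends to $T=\infty$. Theorem 3 shows that the susceptibility is infinite at *every* sufficiently high temperature. The exponent in (8) approaches the value $3/5$ of (3).

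## 3. Correlations in the tail region

### 3.1. Known results

We write $G$ for the zero-field two-point function with free boundary conditions, $G_B$ for that of the system restricted to a set $B$, and $G^0$ for that of the clean lattice. The coupling on a bond $uv$ is $J_{uv}$. The letters $a$ and $C$ denote positive constants whose values may change from line to line.

We use the following standard inequalities [12–14].

* **Griffiths and FKG.** Expectations of spin products increase with the couplings and the nonnegative fields. Increasing events are positively correlated, whatever the boundary conditions.
* **GHS.** In nonnegative fields, $\langle\sigma_x;\sigma_y\rangle$ is nonnegative and decreases when any field is raised.
* **Lebowitz.** In zero field, $\langle\sigma_x\sigma_y;\sigma_u\sigma_v\rangle\le G(x,u)G(v,y)+G(x,v)G(u,y)$.
* **Simon-Lieb.** For $x\in B$,

$$G(x,y)\le G_B(x,y)+\beta\sum_{u\in B,\,v\notin B}J_{uv}\,G_B(x,u)\,G(v,y). \tag{9}$$

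The first term in (9) vanishes for $y\notin B$, which is the usual form. The case $y\in B$ follows by attaching to $y$ a dangling spin outside $B$ and letting its coupling tend to zero.

Suppose all couplings are at most 1 and $Y=\sup_x\sum_yG(x,y)<\infty$. Around each $x$, one of the cubes $B$ of radius at most $N=\lceil6\beta Y\rceil$ satisfies $\beta\sum_{u\in B,v\notin B}J_{uv}G_B(x,u)\le1/2$. Iterating (9) gives

$$\sum_{y:\,|y-x|>R}G(x,y)\le 2Y\,2^{-R/(N+1)} . \tag{10}$$

We also need four facts about the clean three-dimensional model.

1. For $\beta>\beta_c$, a sufficiently thick slab with free surfaces has a two-point function bounded away from zero [15]. By the Griffiths inequality, this gives $m(T,0)>0$ for bounded disorder and $T<T_c^0$.
2. At $\beta_c$ the spontaneous magnetization vanishes, so the Gibbs state is unique [16].
3. At $\beta_c$, $G^0(0,ke_3)\ge ak^{-2}$ and $G^0(0,x)\le C/|x|$ [14,17].
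4. The sum $Y^0=\sum_yG^0(0,y)$ is finite exactly for $\beta<\beta_c$ [18], and

$$Y^0(\beta_c-\delta)\le C\delta^{-2}. \tag{11}$$

To recall the origin of (11), let $\mathcal B=\sum_yG^0(0,y)^2$. The Aizenman-Graham inequality [19] gives $dY^0/d\beta\ge a(Y^0)^2/\mathcal B$ once $\mathcal B/Y^0$ is small. Fact 3 gives $\mathcal B\le C\sqrt{Y^0}$, and integration yields (11).

### 3.2. Sparse defects

We first show that even sparse defects screen a magnetic field, at a rate that is not exponentially small in their spacing. Fix $0<\eta\le1/2$, and call a layer a *defect* if $\min(J_z,K_z)\le1-\eta$.

**Lemma 1.** *For every $\epsilon>0$ and all large $n$, the following holds with $\delta=e^{-\epsilon n}$. Suppose all couplings are at most 1, and the layers are divided into consecutive blocks of $n$ layers, each containing a defect. Then*

$$G_\beta(x,y)\le G^0_{\beta_c-\delta}(x,y)\qquad\text{for all }x,y\text{ and all }\beta\le\beta_c+\delta . \tag{12}$$

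The proof follows the interpolation scheme of Aizenman and Grimmett [20], with a two-replica cluster representation of Ashkin-Teller type [21]. Local surgery alone would require $\delta=e^{-Cn}$, which is not sufficient for us. Constants in this proof do not depend on $n$.

*Proof. Step 1: Interpolation.* By the Griffiths inequality, we may take $\beta=\beta_c+\delta$. We may also assume that in each block one of the couplings $J_z,K_z$ equals $1-\eta$ and all others equal 1. Call the corresponding bonds *weak*. Work in a large free box whose bottom layer is a defect and whose top layer is not.

For $0\le\lambda\le1$, use the inverse temperature $\beta_c+(2\lambda-1)\delta$ and the weak coupling $1-\lambda\eta$. Fix $x\ne y$, and put $D_e=\langle\sigma_x\sigma_y;\sigma_u\sigma_v\rangle\ge0$ for $e=uv$. Then

$$\frac{dG(x,y)}{d\lambda}\le2\delta\sum_eD_e-\frac{\eta\beta_c}{2}\sum_{e\text{ weak}}D_e .$$

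We will assign a weak bond $e'$ to each bond $e$, using each $e'$ at most $Cn$ times, so that

$$D_e\le Ce^{\epsilon n/2}D_{e'} . \tag{13}$$

The derivative is then nonpositive for large $n$, and (12) follows as the box grows.

*Step 2: Two replicas.* Let $\sigma,\sigma'$ be independent copies of the model. A site has *type* $(\sigma_x,\sigma_x')$ and *color* $\tau_x=\sigma_x\sigma_x'$. Independently, make each bond *active* with probability $1-e^{-4\beta J_e}$. A bond is *open* if it is active and its ends have the same type.

Given the colors, $\sigma$ is an Ising model with couplings $2J_e$ between sites of equal color, and the open bonds form its Fortuin-Kasteleyn representation. Given also the open bonds, their clusters therefore carry independent symmetric signs.

For a set $Q$, let $F(Q)$ be the event that $x$ and $y$ have different colors and both their clusters meet $Q$. Averaging over the cluster signs gives

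$$G(x,y)=\mathsf E\big(\sigma_x\sigma_y1_{\tau_x=\tau_y}\big)=\mathsf P(x\leftrightarrow y),\qquad D_e=2\mathsf E\big(\sigma_x\sigma_y\sigma_u\sigma_v1_{\tau_x\ne\tau_y}1_{\tau_u\ne\tau_v}\big)=2\mathsf P(F(e)). \tag{14}$$

The existence of an open path of type $(+,+)$ is increasing in $\sigma$, $\sigma'$ and the active bonds. Such events obey the FKG inequality under any boundary condition. They are least likely when both copies have minus boundary spins. The other three types are equivalent by spin reversal.

*Step 3: Connections in a tube.* Put $\epsilon'=\epsilon/10$. By fact 3, we can fix $k$ with $G^0_{\beta_c}(0,ke_3)>8e^{-\epsilon'k}$. Let $\Lambda_N$ be the cube of radius $N$.

Under plus boundary conditions for both copies, the probability that 0 is joined to $\partial\Lambda_N$ equals $\langle\sigma_0\rangle^+_{\Lambda_N}$. Hence, by monotonicity, the probability of such a connection in the critical state is at most $4\langle\sigma_0\rangle^+_{\Lambda_N}$. This tends to zero by fact 2. By (14), for some $N$ the sites 0 and $ke_3$ are joined inside $\Lambda_N$ by a $(+,+)$ path with probability greater than $e^{-\epsilon'k}$.

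This event is local and the critical state is unique. The same strict bound therefore holds in some larger cube $\Lambda_w$ with minus boundary conditions. By continuity it persists for $\beta$ near $\beta_c$, and thus along our interpolation for large $n$.

Now let $U$ be a connected set consisting of a vertical tube and a bounded number of further sites. The tube has cross-section $(2w+1)^2$ and height at most $2n$, and it is clean except at its ends. Whatever the spins outside $U$, any two sites of $U$ are joined within $U$ by an open path of a prescribed type with conditional probability at least

$$a\,e^{-2\epsilon'n}. \tag{15}$$

Indeed, chain translates of the event above along the axis of the tube. Complete the path by prescribing a bounded number of spins and active bonds, and apply FKG.

*Step 4: Moving the bond.* Given $e$, let $z_0$ be the highest defect layer at or below its lower endpoint. Choose a box $Q\supset e$ made of two adjacent tubes. It extends from layer $z_0$ to the top of $e$ and has at least two layers. Its height is at most $2n$. Let $Q_0$ be its lowest two layers, and choose a weak bond $e'\subset Q_0$. Each $e'$ is chosen at most $Cn$ times.

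Condition on the spins and bonds outside $Q$, and suppose they are compatible with $F(Q)$. We can then fix distinct entrance sites $x',y'\in Q$ as follows. If $x\in Q$, then $x'=x$. Otherwise $x'$ is adjacent to the cluster of $x$ in the complement of $Q$. The same rule applies to $y'$. We assign to $x'$ and $y'$ types of different colors, matching these exterior clusters where present.

Assume by symmetry that $x'$ is at least as high as $y'$. If $x'\in Q_0$, it suffices to prescribe the two types and activate the entering bonds in order to obtain $F(Q_0)$. Otherwise define two disjoint sets:

* $V$ consists of $y'$ and the part of the tube containing $y'$ that lies strictly below $x'$.
* $U$ consists of the other tube up to the height of $x'$, and a horizontal path from $x'$ to that tube which avoids $y'$.

Activate the entering bonds, and apply (15) in $U$ and then in $V$ to extend both clusters to $Q_0$. The two events involve disjoint sets of variables, so

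$$\mathsf P(F(Q_0))\ge ae^{-4\epsilon'n}\,\mathsf P(F(Q))\ge ae^{-4\epsilon'n}\,\mathsf P(F(e)).$$

Finally, repeat the conditioning with $Q_0$ in place of $Q$. This box is 2-connected and of bounded size. By Menger's theorem, it contains disjoint paths from the two entrance sites to the two ends of $e'$. Prescribing them gives $\mathsf P(F(e'))\ge a\mathsf P(F(Q_0))$. Together with (14), this proves (13). ∎

We can now quantify screening. A *barrier ensemble* consists of a block length $n$ and a set of admissible blocks, of probability $q>0$, with the following property. In the temperature range considered, every stack of admissible blocks satisfies

$$\sum_{y\in\text{layer }z'}G(x,y)\le Ae^{-\kappa|z'-z|}\qquad\text{for }x\in\text{layer }z . \tag{16}$$

Its *screening exponent* is

$$\theta=\frac{|\ln q|}{n\kappa}.$$

A barrier that attenuates a field by a factor $f$ then occurs with probability of order $f^{\theta}$.

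For bounded disorder, choose $\eta$ so that a layer is a defect with probability $c\in(0,1)$. Admit the blocks that contain a defect. Equations (10)–(12) give (16) with $\kappa\ge a\delta^2$ for $\beta\le\beta_c+\delta$. Since $q=1-(1-c)^n$, the choice $2\epsilon<|\ln(1-c)|$ yields

$$\theta\le C(1-c)^ne^{2\epsilon n}\to0\qquad(n\to\infty). \tag{17}$$

Thus $\theta$ can be made arbitrarily small on an interval of temperatures below $T_c^0$.

### 3.3. A single rare region

Consider a *reference environment* made of a core $P$, the layers $1,\dots,\ell$, between two half-infinite stacks of admissible blocks. Denote its two-point function by $G^*$, and define the core susceptibility

$$X^*=\max_{x\in P}\sum_{y\in P}G^*(x,y)\in[1,\infty].$$

From now on, constants may depend on $\ell$ and on the barrier ensemble. They are uniform in the reference environment and in the temperature range considered.

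Let $x\in P$, and let $y$ lie in one of the two stacks. Apply (9) starting from $y$, with $B$ that stack, and use (16). This gives

$$\sum_{y:\,\mathrm{dist}(y,P)=j}G^*(x,y)\le CX^*e^{-\kappa j},\qquad Y^*:=\sup_x\sum_yG^*(x,y)\le CX^* . \tag{18}$$

For the second bound, sum the first over $j$. If $x$ lies in a stack, apply (9) once more, starting from $x$.

The same bounds hold in finite boxes. There, the Lebowitz inequality bounds the derivative of $X^*$ with respect to $\beta$, or to a common shift of the core couplings, by $C(Y^*)^2\le C(X^*)^2$. Passing to infinite volume, we find that **$1/X^*$ is Lipschitz continuous in these parameters**, with a uniform constant.

The next lemma transfers the response of the core to an environment that may be ordered farther away.

**Lemma 2.** *Let $X^*<\infty$. In any environment that agrees with the reference environment on $P$ and on $r\ge2$ layers on each side,*

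$$\langle\sigma_x;\sigma_y\rangle_h\ge G^*(x,y)-C(X^*)^2(h+e^{-\kappa r})^2\qquad(x,y\in P). \tag{19}$$

*Suppose also that all couplings are at most 1, that $X^*\ge36\ell$, and that $h+e^{-\kappa r}\le a_0(X^*)^{-3/2}$ for a small constant $a_0$. Then some $x\in P$ satisfies*

$$\sum_{y\in P:\ |y_\parallel-x_\parallel|\ge\sqrt{X^*/(36\ell)}}\langle\sigma_x;\sigma_y\rangle_h\ge X^*/4 . \tag{20}$$

*Proof.* Let $S$ be the set of sites at distance less than $r$ from $P$. Freeze all spins outside $S$ to $+1$, and denote the resulting state by $\langle\cdot\rangle^+_S$. By GHS, freezing lowers $\langle\sigma_x;\sigma_y\rangle_h$. It also removes all dependence on the distant environment. By the Griffiths inequality, $\langle\sigma_x\sigma_y\rangle_S^+\ge G^*(x,y)$.

The frozen spins add a field of at most 1 on the two outer layers of $S$. Let $h_y$ be the total field at $y$. Concavity of the magnetization and (18) give

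$$\langle\sigma_x\rangle_S^+\le\beta\sum_{y\in S}G^*(x,y)h_y\le CX^*(h+e^{-\kappa r}).$$

The lateral boundary of a finite box contributes nothing in the limit, because $Y^*<\infty$. This proves (19).

Now take $x$ attaining the maximum in $X^*$. The core sites with $|y_\parallel-x_\parallel|<\sqrt{X^*/(36\ell)}$ number at most $X^*/4$, so they contribute at most that much to $X^*$. By (10) and (18), the sites beyond distance $CX^*$ also contribute at most $X^*/4$, if $C$ is large.

The remaining sites number at most $C(X^*)^2$ and contribute at least $X^*/2$. Summing (19) over them gives at least

$$X^*/2-C(X^*)^4(h+e^{-\kappa r})^2\ge X^*/4 .$$

All omitted terms in (20) are nonnegative. ∎

Concavity in $h$, applied first in finite volume, relates these correlations to the magnetization:

$$\langle\sigma_x\rangle_h-\langle\sigma_x\rangle_0\ge\beta h\sum_y\langle\sigma_x;\sigma_y\rangle_h . \tag{21}$$

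### 3.4. Disorder average

Let $\mathbb Q$ be the law of a reference environment whose core has the original disorder distribution and whose blocks are independently conditioned to be admissible. Put

$$W(X)=\mathbb Q(X\le X^*\le2X).$$

**Proposition.** *For bounded disorder, $\beta\ge\beta_c$ in the range of the barrier ensemble, and all large $X$,*

$$\Gamma\Big(T,\sqrt{X/(36\ell)}\Big)\ge aX^{1-3\theta}W(X),\qquad \chi(T,0)-\chi\Big(T,\frac{8}{\beta_cX}\Big)\ge aX^{1-3\theta}W(X). \tag{22}$$

*Proof.* Let $r$ be the least multiple of $n$ with $2e^{-\kappa r}\le a_0(2X)^{-3/2}$. Draw an environment from $\mathbb Q$. Then redraw all layers farther than $r$ from the core from the original distribution. The resulting law is at most $q^{-2r/n}\le CX^{3\theta}$ times the original law.

Thus, under the original law, an event of probability at least $aX^{-3\theta}W(X)$ has the following property: for some $X^*\in[X,2X]$, one of the $\ell$ core layers satisfies (20) for all sufficiently small $h\ge0$. Translation invariance of the disorder average gives the first inequality.

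On this event, (21) shows that the right derivative of $\langle\sigma_x\rangle_h$ at $h=0$ is at least $\beta X/4$. By concavity, its derivative at $h>0$ is at most $1/h$. At $h=8/(\beta_cX)$, the difference of the two derivatives is therefore at least $\beta X/8$. This difference is nonnegative in every environment. Averaging gives the second inequality; derivatives and averages commute by monotone convergence. ∎

## 4. Extremal statistics

It remains to estimate how often a rare region is nearly critical.

### 4.1. Binary disorder

We prove Theorem 1. By (17), we can choose a barrier ensemble with $3\theta<1-|\ln c|/\kappa_d-g$. Restrict to $\beta\le\beta_1=\min(1/T_1,\beta_c+\delta)$.

Let $X_\ell(\beta)$ be the core susceptibility of $\ell$ clean layers embedded in the pure defect crystal. Let $\beta_\ell=1/T_\ell$ be the infimum of those $\beta$ for which it is infinite. Lemma 1, applied with blocks longer than $\ell$, shows that $\beta_\ell>\beta_c$. Fact 1 shows that $\beta_\ell\to\beta_c$. Take $\ell$ so large that $\beta_\ell<\beta_1$. Lipschitz continuity of $1/X_\ell$ then gives

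$$\frac{a}{\beta_\ell-\beta}\le X_\ell(\beta)<\infty\qquad(\beta_c\le\beta<\beta_\ell). \tag{23}$$

Now consider a reference environment with a clean core whose $k$ nearest layers on each side are all defects. The Griffiths inequality gives $X^*\ge X_\ell$. To obtain an upper bound, let $S$ consist of the core and these $2k$ layers. We need two estimates.

First, apply (18) to the pure defect embedding, with $\kappa_d$ in place of $\kappa$. For $x\in P$, the sum of $G_S(x,u)$ over the outer layers of $S$ is at most $CX_\ell e^{-\kappa_dk}$.

Second, let $v$ be a site just outside $S$, and let $B$ be the stack containing it. Sum $G_B(u,v)$ over the sites $u$ in the layer of $B$ adjacent to the core. Apply (9) from $u$ across the $k$ defect layers, and use (4) and (16). The sum is at most $Ce^{-\kappa_dk}$. Applying (9) from $v$ with the set $B$ then gives

$$\sum_{y\in P}G^*(v,y)\le Ce^{-\kappa_dk}X^* .$$

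Inserting both estimates into (9) with the set $S$, we obtain

$$X^*\le X_\ell+CX_\ell e^{-2\kappa_dk}X^* . \tag{24}$$

This holds in every finite box, where $X^*$ is finite. Choose the least $k\ge1$ with $CX_\ell e^{-2\kappa_dk}\le1/2$. Then $X^*\le2X_\ell$, in finite boxes and hence in infinite volume. Conditioning blocks to contain a defect only increases the probability of the required $2k$ defects, so

$$W(X_\ell)\ge(1-c)^\ell c^{2k}\ge aX_\ell^{-|\ln c|/\kappa_d}.$$

By (22), $\chi(T,0)\ge aX_\ell^{\,g}$ for $\beta$ slightly below $\beta_\ell$. Together with (23), this proves (5). ∎

Condition (4) is easy to check in the following cases.

* **Any defect strength.** Lemma 1 and (10) give $\kappa_d>0$ slightly below $T_c^0$. Hence (4) holds for $c$ close to 1.
* **The defects $J_d=0$, $K_d=1$,** as used in the infinite-range simulations of [5]. The defect crystal consists of independent chains, so $e^{-\kappa_d}=\tanh\beta$. The condition is $c>\tanh\beta_c\approx0.22$.
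* **Weak bonds between layers.** Put $b=\tanh\beta$. The self-avoiding-walk bound [22] shows that the two-point function of a single layer sums to at most $(1+b)/(1-3b)$. Iterating (9) layer by layer, we may take $e^{-\kappa_d}=2\beta K_d(1+b)/(1-3b)$. The rigorous bound $\beta_c<0.253$ [17] shows that $c>2.5K_d$ suffices. With the numerical value $T_c^0\approx4.511$, this improves to $c>1.6K_d$. It includes the parameters $K_d=0.1$ and $c=0.2$–$0.3$ simulated in [6].

### 4.2. General bounded disorder

For Theorem 2(a), choose a barrier ensemble with $3\theta\le s$, and put $\beta_1=\min(1/T_1,\beta_c+\delta)$. By fact 1, there are $\ell$ and $\zeta>0$ such that $X^*(\beta_1)=\infty$ whenever all core couplings exceed $1-\zeta$. Such cores have positive probability.

At $\beta_c$, on the other hand, Lemma 1 applies to the whole reference environment with a larger block length. It bounds $X^*$ by a constant. As $\beta$ increases from $\beta_c$ to $\beta_1$, the Lipschitz function $1/X^*$ therefore falls from at least a fixed positive value to zero. For large $X$, it lies in $[1/(2X),1/X]$ on a set of length at least $a/X$. Hence

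$$\int_{\beta_c}^{\beta_1}W(X)\,d\beta\ge a/X .$$

Integrating (22) proves (6).

For part (b), fix $T\in(T_-,T_c^0)$. By the Lebowitz inequality, the inverse susceptibility of a uniform crystal is continuous in its in-plane coupling. We can thus choose $J_d>J_-$ such that the crystal $(J_d,1)$ has finite susceptibility. By (10), single layers with $J_z\le J_d$ form a barrier ensemble with finite $\theta$. For $T$ close to $T_c^0$, we use instead the ensemble of (17), with $J_d=1-\eta=(1+J_-)/2$.

Choose $\zeta>0$ with $J_-+\zeta\le J_d$ and $\beta(1-\zeta)>\beta_c$. By fact 1, there is a multiple $\ell$ of $n$ such that $X^*=\infty$ whenever all core couplings are at least $1-\zeta$.

Fix the two stacks. Start with core couplings in the cube $[J_-,J_-+\zeta]^\ell$. The whole environment is then admissible, so $X^*\le C$. Now raise all $\ell$ couplings by a common amount $u\in[0,1-J_--\zeta]$. At the final value, $X^*=\infty$. By Lipschitz continuity, $X\le X^*\le2X$ on a set of $u$ of length at least $a/X$.

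Integrate over the initial cube and apply Fubini's theorem. The core couplings for which $X\le X^*\le2X$ have Lebesgue measure at least $a\zeta^\ell/X$. Since the density is bounded below, $W(X)\ge a/X$.

Equation (22) now gives (7) with $s(T)=3\theta$. By (17), this exponent can be taken to zero as $T\to T_c^0$. ∎

### 4.3. Unbounded disorder

For Theorem 3, take as the core a single layer with coupling $J_*-t$. Let both stacks consist of layers with $J_z=0$. They satisfy (16) with $e^{-\kappa}=\tanh\beta$.

Each core spin now carries two dangling chains, which sum out exactly. On the core, $G^*$ is therefore the two-point function of the square lattice. Its known behavior as $t\to0+$ is [23]

$$X^*=t^{-7/4+o(1)},\qquad G^*(0,y)\le e^{-at|y|}.$$

In particular, sites within distance $R=t^{-1}\ln^2t$ contribute at least $X^*/2$ for small $t$.

Given $h$, choose $r=\lceil\kappa^{-1}\ln(1/h)\rceil$. Summing (19) over these sites gives

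$$\sum_y\langle\sigma_0;\sigma_y\rangle_h\ge X^*/2-CR^2(X^*)^2h^2,$$

where the origin is placed in the core. Fix a small $\epsilon>0$ and set $t_0=h^{8/15-\epsilon}$. For $t\in[t_0,2t_0]$ we have $R^2X^*h^2=t^{-15/4+o(1)}h^2\to0$. The right-hand side is then at least $X^*/4$.

The core and the required $2r$ layers occur with probability at least $at_0p^{2r}\ge at_0h^{2\theta_0}$. Averaging (21), we obtain

$$m(T,h)-m(T,0)\ge h^{1+2\theta_0}\,t_0^{-3/4+o(1)}=h^{3/5+2\theta_0+3\epsilon/4+o(1)} .$$

Letting $\epsilon\to0$ proves (8). The exponent is less than 1 when $\theta_0<1/5$, that is, when $\tanh\beta<p^5$. ∎

## 5. Discussion

We have shown that the field of the ordered slabs does not regularize the tail of the smeared transition. With one uncorrelated direction, reducing this field by a factor $f$ costs only a small power of $f$ in probability. Nearly critical slabs therefore remain visible in thermodynamic averages. We close by comparing this with earlier work and stating the limits of our results.

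First, the exponential magnetization tail predicted in [5] is unaffected. What changes is the response to a field. The amplitudes in our bounds contain the small probability of a rare core, and the singularities require arbitrarily large systems. They do not conflict with the rounded susceptibility peak seen in finite samples [6].

Second, we have not proved that the *linear* susceptibility diverges for every bounded distribution. For weak dilute defects, and for bounded distributions with a density, we obtain the singularities of Theorem 2. Equation (22) identifies the missing input. Lipschitz continuity gives $W(X)\ge a/X$, which corresponds to the mean-field exponent $\gamma=1$ and is exactly marginal. A bound $W(X)\ge aX^{-1/\gamma}$ with any fixed $\gamma>1$ would give $\chi(T,0)=\infty$ as soon as $3\theta<1-1/\gamma$. Two-dimensional universality suggests $\gamma=7/4$ for smooth distributions. We can use this value rigorously only for the solvable cores of Theorem 3. All our results are lower bounds, and we do not claim that their exponents are optimal.

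Third, the number $d_\perp$ of uncorrelated directions should matter. Heuristically, reducing the background field to $h$ has probability $\exp(-C|\ln h|^{d_\perp})$. For $d_\perp\ge2$ this is smaller than any power of $h$, so we expect the cutoff argument of [5] to apply there. The exception is $d_\perp=1$, which is the case of planar defects in a real three-dimensional magnet.

In conclusion, planar defects do more than round the critical point of a three-dimensional Ising magnet. They replace it by an ordered tail with power-law singularities, similar to those of the Griffiths-McCoy phase produced by linear defects.
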